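\documentclass[10pt,aps,pre,onecolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Return to Dynamic Percolation and Slow Corrections to Scaling in the Generalized Diffusive Epidemic Process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study analytically the generalized diffusive epidemic process, in which susceptible and infected walkers hop with probabilities $D_S$ and $D_I$ and recovery is permanent. Simulations of this model indicate dynamic percolation, whereas a renormalization group calculation and simulations of related models indicate a new universality class created by mobility. We show that the fixed point of the proposed class is singular, because a one-loop vertex diverges as the running ratio of the diffusivities tends to zero. We resum the divergence with a coupling that depends on the time lag between two visits of the epidemic to the same region. In $d=6-\eps$, the proposed class turns out to be a transient that ends at $\ln L\simeq150/(7\eps^2)$. We obtain the whole crossover and prove that the resummed one-loop flow converges to dynamic percolation for every finite ratio $D_S/D_I$. In $d=6$ the crossover never takes place. A scaling derivation gives the correction exponent left by diffusion as $\omega_D=(1-z/2)(x_3-d)$, where $x_3$ is the three-cluster exponent of percolation. In two dimensions, $\omega_D=11(2-z)/24\approx0.398$.
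\end{abstract}

\maketitle

\section{Introduction}

The subject of this work is the critical behavior of an epidemic with permanent immunity in a population of random walkers. The individuals are susceptible ($S$), infected ($I$), or removed ($R$), and they react at the lattice nodes through
\begin{equation}
   S+I\stackrel{\mu_c}{\longrightarrow}2I,\qquad I\stackrel{\mu_r}{\longrightarrow}R.
   \label{channels}
\end{equation}
If recovery restores susceptibility, one has the diffusive epidemic process, whose critical behavior depends on which species moves faster~\cite{kree,wijland}. If immunity is permanent and the susceptibles are at rest, one has the general epidemic process. It belongs to the dynamic percolation class, with upper critical dimension six~\cite{grassberger,cardygrassberger,janssen,janssentauber}.

Carvalho \emph{et al.}~\cite{carvalho} combined mobility and immunity in the generalized diffusive epidemic process (GDEP). For three pairs of hopping probabilities $(D_S,D_I)$ on the square lattice, they found data collapses compatible with dynamic percolation. Two other studies reached the opposite conclusion for closely related models. Deng and \'Odor~\cite{deng} measured two-dimensional exponents that differ from those of percolation by up to a few hundredths, and interpreted diffusion as a singular perturbation. Nettuno \emph{et al.}~\cite{nettuno} supported a new class with simulations and with a renormalization group (RG) calculation in $d=6-\eps$. At their fixed point, the ratio $w$ of the susceptible to the infected diffusivity vanishes, but the coupling is $u=2\eps/5$ instead of the percolation value $2\eps/7$. They traced the difference to ultraviolet divergences that exist only without diffusion. Rigorous work establishes survival and extinction phases~\cite{dauvergne}, but does not reach the critical point.

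The question is therefore whether the motion of the susceptibles changes the universality class. We find that, near and below six dimensions, it does so only over a finite range of scales. The graph that diverges without diffusion is finite for $w>0$, but its relative size is $(u/2)\ln(1/w)$. Since $w$ flows to zero, this term eventually becomes as important as those retained in Ref.~\cite{nettuno}. After it is resummed, the flow leaves $2\eps/5$ and returns to dynamic percolation. The return is governed by a new and very small correction exponent $\omega_D$, which we express through percolation exponents and evaluate in two dimensions.

Some ingredients come from other problems. Logarithms of a vanishing ratio of time scales are familiar from model C of critical dynamics~\cite{brezin}. A conditionally Poisson description of the susceptibles is used in Ref.~\cite{dauvergne}. The fact that the six-arm exponent exceeds two, which underlies our planar result, is also central to the study of forest fires in Ref.~\cite{kiss}. Our results are RG and scaling derivations, with the assumptions stated where they enter. The convergence of the flow equations is proved, but we do not claim a mathematical theorem on the exponents of the lattice model.

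Section~\ref{sec-model} defines the GDEP, its field theory, and its scaling forms. Section~\ref{sec-results} derives and solves the flow and obtains $\omega_D$. Section~\ref{sec-conclusions} collects the conclusions.

\section{Model and Scaling}\label{sec-model}

We use the rules of Ref.~\cite{carvalho} on a hypercubic lattice, with $0<D_S,D_I<1$:
\begin{enumerate}
   \item Each node initially holds an independent Poisson number of susceptibles with mean $\rho$, which is the large-lattice limit of a random placement. One infected seed is added.
   \item Each time step has two stages.
   \begin{itemize}
      \item \textbf{Diffusion:} a susceptible moves to a random neighbor with probability $D_S$, and an infected walker does so with probability $D_I$.
      \item \textbf{Reactions:} at each node that holds an infected walker, every susceptible is infected with probability $\mu_c$. Every previously infected walker is removed with probability $\mu_r$.
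   \end{itemize}
   \item The outbreak ends when no infected walker is left.
\end{enumerate}

The susceptibles can be eliminated exactly. Suppose that, given the history of the infected walkers, the susceptible occupations are independent Poisson variables with means $\rho-m_t(x)$. This holds initially with $m_0=0$. Independent jumps preserve the property and replace $m_t$ by $\mathcal{P}m_t$, where $\mathcal{P}$ is the one-step kernel of a susceptible. At a node with infected walkers, the reaction splits a Poisson variable into two independent Poisson variables. Observing the new infections thus gives no information on the remaining susceptibles. By induction, the property holds at all times, with
\begin{equation}
   m_{t+1}=\mathcal{P}m_t+\mu_c\,n_t\,(\rho-\mathcal{P}m_t).
   \label{exact}
\end{equation}
Here $n_t(x)$ is one if $x$ holds an infected walker after the diffusion stage and zero otherwise. The last term is also the mean number of new infections. Hence the infected walkers branch at a rate lowered by a depletion field $m$, which they create and which otherwise spreads deterministically with diffusivity $D=D_S/(2d)$.

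On large scales, Eq.~(\ref{exact}) becomes $(\partial_t-D\nabla^2)m=s$, where $s$ is proportional to the infected density. Solving for $m$ and including the branching noise, we obtain the response functional
\begin{equation}
   \begin{aligned}
   \mathcal{J}&=\int d^dx\,dt\left\{\tilde s\left[Z\partial_t+Y(\tau-\nabla^2)+V\right]s-\frac b2\,\tilde s^2s\right\},\\
   V(x,t)&=\int_0^\infty dT\,g(T)\,e^{DT\nabla^2}s(x,t-T).
   \end{aligned}
   \label{action}
\end{equation}
The parameter $\tau$ measures the distance from the threshold $\rho_c$, and $T$ is the time lag. The infection has diffusivity $\lambda=Y/Z$, and $w=D/\lambda$. The bare $g(T)$ is a positive constant, in which case Eq.~(\ref{action}) is equivalent to the action of Ref.~\cite{deng}. For $D=0$ it is the action of dynamic percolation~\cite{janssentauber}.

In $d=6$, the fields scale with a wave number $k$ as $\tilde s\sim m\sim k^2$ and $s\sim k^4$. The omitted terms, such as $\tilde ss^2$, $\tilde s^3s$, $\tilde s^2sm$, and the product $ms$ in Eq.~(\ref{exact}), carry at least one extra factor $k^2$ and are irrelevant. The constant $D$ is not renormalized, since Eq.~(\ref{exact}) is a free diffusion equation in the absence of infected walkers.

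We consider the survival probability $P_s(t)$, the removed population $R$, and the observables $r=\langle R\rangle/(\rho L^d)$ and $U'=\langle R^2\rangle^2/(\langle R\rangle\langle R^3\rangle)$ of Ref.~\cite{carvalho}. At $\rho_c$, on a lattice of side $L$, we write
\begin{equation}
   \begin{aligned}
      U'&\approx U'_*\left(1+a_1L^{-\omega_D}\right), & r&\propto L^{\gamma/\nu-d}\left(1+a_2L^{-\omega_D}\right),\\
      P_s(t)&\propto t^{-\delta}\left(1+a_3t^{-\omega_D/z}\right), & r(t)&\propto t^{\eta}\left(1+a_4t^{-\omega_D/z}\right),
   \end{aligned}
   \label{scaling}
\end{equation}
with $\delta z=\beta/\nu$ and $\eta z=\gamma/\nu$. The first line refers to the final state and the second to $t\ll L^z$. These forms define $\omega_D$. The amplitudes $a_i$ may contain logarithmic factors, which we do not determine.

We also need the $n$-cluster exponents of critical percolation. The probability that $n$ distinct clusters cross an annulus with radii $\ell\ll L$ scales as $(\ell/L)^{x_n}$, where $x_1=\beta/\nu$ and $x_2=d-1/\nu$. In the plane, $j\geq2$ disjoint open or closed arms, not all of the same kind, have exponent $(j^2-1)/12$~\cite{saleur,aizenman,smirnov}. Three clusters require six alternating arms, so $x_3=35/12$.

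\section{Results and Discussion}\label{sec-results}

Our main result is that the GDEP approaches dynamic percolation with the correction exponent
\begin{equation}
   \omega_D=\left(1-\frac z2\right)(x_3-d)=
   \begin{cases}
      \eps^2/42+O(\eps^3), & d=6-\eps,\\[2pt]
      \tfrac{11}{24}(2-z)\approx0.398, & d=2.
   \end{cases}
   \label{main}
\end{equation}
Near six dimensions, the approach is preceded by a long plateau with the exponents given in Tab.~\ref{tab-exponents}. We first derive and solve the one-loop flow, and then turn to the general relation and to $d=2$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c|c}
\hline
Exponent & Effective value & Plateau, $u=2\eps/5$ & Asymptotic, $u=2\eps/7$\\
\hline
$1/\nu$ & $2-5u/6$ & $2-\eps/3$ & $2-5\eps/21$\\
$z$ & $2-7u/12$ & $2-7\eps/30$ & $2-\eps/6$\\
$\gamma/\nu$ & $2+u/6$ & $2+\eps/15$ & $2+\eps/21$\\
$\beta/\nu$ & $2-11u/6$ & $2-11\eps/15$ & $2-11\eps/21$\\
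\hline
\end{tabular}
\end{center}
\caption{Exponents to first order in $\eps$, with $\beta$ defined by the survival probability. The plateau corresponds to the fixed point of Ref.~\cite{nettuno} and lasts until $\ln L\simeq150/(7\eps^2)$. The last column is dynamic percolation. Equation~(\ref{crossover}) interpolates between them.}
\label{tab-exponents}
\end{table}

We integrate out the modes of $s$ and $\tilde s$ in a shell at $k=\Lambda e^{-l}$. These modes relax in a time $t_l=1/(\lambda k^2)$. We define
\begin{equation}
   u_T(l)=\frac{K_d\,b\,g(T)}{Y^3k^{\eps}},\qquad u(l)=u_{T=t_l}(l),\qquad a=1+w,
   \label{couplings}
\end{equation}
where $K_d$ is the area of the unit sphere divided by $(2\pi)^d$. A $g$ vertex has two incoming legs. We call the leg contained in $V$ the memory leg, and the other one the direct leg.

In the self-energy graph, a line branches and the two branches meet at a $g$ vertex. The direct branch restricts the lag to $T\lesssim t_l$. We may replace $g(T)$ by $g(t_l)$, because its variation with $\ln T$ is of relative order $u$. For external momentum $p$ and Laplace frequency $\lambda\Omega$, the graph adds to $Y(\Omega+p^2+\tau)$ the term
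\begin{equation}
   \Sigma=\frac{gb}{Y^2}\int_q\frac{1}{\left[\Omega+(p-q)^2+\tau+wq^2\right]\left[\Omega+(p-q)^2+q^2+2\tau\right]}.
   \label{selfenergy}
\end{equation}
With $X=\Omega+p^2-2p\cdot q$, the integrand is
\begin{equation}
   \frac{1}{2aq^4}\left[1-\frac{X+\tau}{aq^2}-\frac{X+2\tau}{2q^2}+\frac{X^2}{q^4}\left(\frac1{a^2}+\frac1{2a}+\frac14\right)+\dots\right].
\end{equation}
The first term shifts the threshold. The angular average of $(2p\cdot q)^2$ in six dimensions is $2p^2q^2/3$. The other terms therefore give
\begin{equation}
   \frac{d\ln Z}{dl}=-c_tu,\qquad \frac{d\ln Y}{dl}=-(c_t-C)u,\qquad \frac{d\ln(Y\tau)}{dl}=-c_\tau u,
   \label{twopoint}
\end{equation}
where
\begin{equation}
   c_t=\frac{a+2}{4a^2},\qquad c_\tau=\frac{a+1}{2a^2},\qquad C(w)=\frac1{12a}+\frac1{6a^2}+\frac1{3a^3}.
\end{equation}

Closed causal loops vanish, so every one-loop vertex graph is a self-energy graph with one insertion. According to Eq.~(\ref{action}), slow fields $V$ and $\tilde s$ act on the shell modes through the shift $Y\tau\to Y\tau+V-b\tilde s$. By Eq.~(\ref{twopoint}), they generate the term $-c_\tau u\,dl\,(V-b\tilde s)\tilde ss$. This contributes
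\begin{equation}
   d\ln g(T)=-c_\tau u\,dl,\qquad d\ln b=-2c_\tau u\,dl.
   \label{insertions}
\end{equation}

The only other insertion is a $g$ vertex whose direct leg is external. Its outgoing line enters the final vertex either as the memory leg or as the direct leg. In the first case, a direct shell line spans the whole graph. All vertices then lie within a time of order $t_l$, and one obtains the irrelevant local term $\tilde ss^2$. The second case is a ladder graph: an old line branches, and the traces of both branches act on a later line.

The ladder is the source of the singularity, and we first evaluate it without using shells. Set $Y=Z=1$ and $\tau=0$, with constant $g$ and zero external momenta. Let the old leg carry frequency $\Omega$ and the direct leg frequency zero, so that the tree vertex is $g/\Omega$. A branch leaves the trace $\mathcal{M}(t)=(e^{-wq^2t}-e^{-q^2t})/[(1-w)q^2]$. The ladder equals
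\begin{equation}
   \begin{aligned}
   &-g^2b\int_q\int_{0<t_1<t_2}dt_1\,dt_2\;e^{-\Omega t_2-q^2(t_2-t_1)}\mathcal{M}(t_1)\mathcal{M}(t_2)\\
   &\qquad=-g^2b\int_q\frac{3\Omega+2(2+w)q^2}{(\Omega+2wq^2)(\Omega+aq^2)^2(\Omega+2q^2)^2}.
   \end{aligned}
   \label{ladder}
\end{equation}
For $w>0$, this integral converges in $d=6$ and needs no counterterm. However, for $\Omega\ll q^2\ll\Omega/w$ its integrand is $1/(\Omega q^6)$. The sum of the tree vertex and the ladder is thus
\begin{equation}
   \frac g\Omega\left[1-\frac u2\ln\frac1w+O(u)\right],\qquad w\to0.
   \label{danger}
\end{equation}
In each of the other graphs, every intermediate state contains a direct line with the loop momentum. Those graphs are regular at $w=0$ and cannot cancel the logarithm. Consequently, a flow built only from the ultraviolet divergences at fixed $w>0$ ceases to describe the vertex when $u\ln(1/w)$ becomes of order one.

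To resum these logarithms, we keep the dependence on the lag. Consider the shell contribution of the ladder for $T\gg t_l$. It is negligible unless $w\ll1$. In that case the two memory kernels are constant over the relaxation time of the three shell lines. Each line integrates to $1/(Yq^2)$ and each kernel gives $g(T)e^{-Dq^2T}$, so that
\begin{equation}
   dg(T)=-b\,g(T)^2\int_{\rm shell}\frac{e^{-2Dq^2T}}{(Yq^2)^3}=-g(T)\,u_T\,e^{-2Dk^2T}dl.
   \label{shellladder}
\end{equation}
Where this term is appreciable, $e^{-Dp^2T}\simeq1$ for $p\ll k$, and the form of Eq.~(\ref{action}) is preserved. No other marginal vertex couples two distant times. Indeed, such a vertex must contain $\tilde ss$ at the later time and $s$ at the earlier one, and further fields or gradients make it irrelevant.

Combining Eqs.~(\ref{couplings}), (\ref{twopoint}), (\ref{insertions}), and (\ref{shellladder}), we obtain
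\begin{equation}
   \partial_lu_T=u_T\left[\eps-A(w)u-e^{-2Dk^2T}u_T\right],\qquad \frac{dw}{dl}=-C(w)\,u\,w,
   \label{flow}
\end{equation}
with
\begin{equation}
   A(w)=3(c_\tau-c_t+C)=\frac1a+\frac1{2a^2}+\frac1{a^3}.
\end{equation}
Both $A$ and $C$ are positive and decreasing, with $A(0)=5/2$ and $C(0)=7/12$. We use Eq.~(\ref{flow}) up to $t_l=T$. The error made in the last few shells is of relative order $u$, which is beyond one-loop accuracy.

Two known limits check Eq.~(\ref{flow}). For $D=0$ it reduces to $du/dl=u(\eps-7u/2)$, with the percolation fixed point $2\eps/7$. If the ladder is dropped, $w$ tends to zero and $u$ tends to $2\eps/5$, as in Ref.~\cite{nettuno}. For small $w$, the effective exponents in Tab.~\ref{tab-exponents} are the logarithmic derivatives of $\tau/k^2$, $t_l$, $\langle R(t_l)\rangle\sim t_l/Z$, and $1/P_s(t_l)\sim bt_l/Z$, respectively.

The equation for $u_T$ can be integrated. Let $f=u_{T=\infty}$, for which the ladder is absent. Then $\partial_l(f/u_T)=fe^{-2Dk^2T}$, and $f/u_T=1$ at $l=0$. Setting $T=t_l$ gives the closed system
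\begin{equation}
   \begin{gathered}
      f'=\left[\eps-A(w)u\right]f,\qquad w'=-C(w)uw,\qquad u=f/N,\\
      N(l)=1+\int_0^lf(l-\sigma)\exp\left[-2w(l)e^{2\sigma}\right]d\sigma,
   \end{gathered}
   \label{closed}
\end{equation}
where primes denote $d/dl$. Since $0<u\leq f\leq f(0)e^{\eps l}$, the solution exists for all $l$.

We now prove the following statement about Eq.~(\ref{closed}). \emph{For $0<\eps\leq4$ and arbitrary positive $f(0)$ and $w(0)$, the coupling tends to $u_*=2\eps/7$, the product $we^{\eps l/6}$ has a positive limit, and}
\begin{equation}
   \frac{u}{u_*}-1\simeq\frac{y-\omega_D}{\eps-\omega_D}\,\Gamma\!\left(1-\frac y2\right)(2w)^{y/2}\propto e^{-\omega_Dl},\qquad y=\frac{2\eps}7,\quad\omega_D=\frac{\eps^2}{42}.
   \label{convergence}
\end{equation}
The proof has four steps and uses $Q(l)=1+\int_0^lf\geq N(l)$.

(i) \emph{The ratio $w$ tends to zero.} We have $u\geq f/Q=(\ln Q)'$. If $\int_0^\infty u\,dl$ were finite, $Q$ would be bounded. But $A\leq5/2$ would then give $f\geq ce^{\eps l}$ with $c>0$, a contradiction. Hence the integral diverges, and $C(w)\geq C(w(0))>0$ implies $w\to0$.

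(ii) \emph{The ratio $N/Q$ tends to one.} Fix $M>0$. By (i), there is $l_M$ such that the exponential in Eq.~(\ref{closed}) is at least $1/2$ for $l\geq l_M$ and $\sigma\leq2M$. Take $l_0\geq l_M$, and put $J(l)=\int_{l_0}^lf$ for $l_0<l\leq l_0+2M$. Then $N\geq J/2$, so $u\leq2J'/J$ and
\begin{equation}
   (\ln J')'\geq\eps-5J'/J.
\end{equation}
Thus $e^{-\eps l}(J^6)'$ is nondecreasing. Integration from $l_0$, where $J=0$, gives $J^6\leq(J^6)'/\eps$, that is, $J'/J\geq\eps/6$. Let $B(l)=\int_{l-M}^lf$. Comparing $J(l_0+M)$ with $J(l_0+2M)$, we find
\begin{equation}
   B(l-M)\leq q_MB(l),\qquad q_M=\frac1{e^{\eps M/6}-1},\qquad l\geq l_M+2M.
\end{equation}
For large $M$ we have $q_M<1$. Then $B\to\infty$ and $Q(l)\leq Q(l_M+2M)+B(l)/(1-q_M)$. Also $N\geq\exp(-2we^{2M})B$. Therefore $\liminf N/Q\geq1-q_M$, and we let $M\to\infty$.

(iii) \emph{The coupling converges.} Put $E=1-N/Q$ and $v=Q/f$. Equation~(\ref{closed}) gives
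\begin{equation}
   v'=-\eps v+1+\frac{A(w)}{1-E},\qquad \frac1u=(1-E)v.
   \label{linear}
\end{equation}
By (i) and (ii), the inhomogeneous term tends to $7/2$. Hence $v\to v_*=7/(2\eps)$ and $u\to2\eps/7$. It follows that $(\ln f)'\to y$ and $(\ln w)'\to-\eps/6$.

(iv) \emph{The rate is $\omega_D$.} By definition,
\begin{equation}
   E=\frac1v\int_0^l\frac{f(l-\sigma)}{f(l)}\left[1-\exp(-2we^{2\sigma})\right]d\sigma.
   \label{deficit}
\end{equation}
Step (iii) gives $f(l-\sigma)/f(l)\leq ce^{-y\sigma/2}$ for some constant $c$. Thus $E=O(w^{y/4})$, which decays exponentially in $l$. By Eq.~(\ref{linear}), so does $u-u_*$. Consequently, $fe^{-yl}$ and $we^{\eps l/6}$ have positive limits.

Now substitute $x=2we^{2\sigma}$ in Eq.~(\ref{deficit}). The quantity $e^{y\sigma}f(l-\sigma)/f(l)$ is bounded. It tends to one at fixed $x$, because $l-\sigma=(1-\eps/12)l+O(1)$. Dominated convergence, with $1/v_*=y<2$, yields
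\begin{equation}
   E\simeq(2w)^{y/2}\,\frac y2\int_0^\infty\frac{1-e^{-x}}{x^{1+y/2}}\,dx=\Gamma\!\left(1-\frac y2\right)(2w)^{y/2}\propto e^{-\eps^2l/42}.
\end{equation}
Finally, $A(w)-5/2=O(w)=o(E)$. Equation~(\ref{linear}) then gives $v-v_*\simeq\frac52E/(\eps-\omega_D)$ and $u/u_*-1\simeq E-y(v-v_*)$. This is Eq.~(\ref{convergence}), and the proof is complete.

The whole crossover can be obtained to leading order in $\eps$. Take $f(0)$ of order $\eps$. After an initial stage with $l$ of order $1/\eps$, the ratio $w$ is small. The exponential in Eq.~(\ref{closed}) then acts as a step at $\sigma=\Delta=\frac12\ln(1/w)$, and
\begin{equation}
   \frac1u=\frac1f+\int_0^\Delta\frac{f(l-\sigma)}{f(l)}\,d\sigma,\qquad(\ln f)'=\eps-\frac52u,\qquad\Delta'=\frac7{24}u.
   \label{window}
\end{equation}
The width $\Delta$ counts the scales between the diffusion length $(Dt_l)^{1/2}$ and the outbreak radius $1/k$. It matters when it is of order $1/\eps$, which takes $l\sim1/\eps^2$. Since $u$ relaxes over $l\sim1/\eps$, it follows the solutions with constant $\Delta$ and constant $u$. There are two branches.

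On the first branch, $f$ is constant, $u=2\eps/5$, and $1/f=5/(2\eps)-\Delta$. This is the fixed point of Ref.~\cite{nettuno}. Since $f$ is positive, the branch exists only for $\Delta<5/(2\eps)$. Along it $\Delta=7\eps l/60$, so it ends at
\begin{equation}
   l_*=\frac{150}{7\eps^2}.
   \label{end}
\end{equation}

On the second branch, $f$ grows exponentially and the term $1/f$ drops out. With $\theta=(\eps-5u/2)\Delta>0$, Eq.~(\ref{window}) reads $\eps-5u/2=u(1-e^{-\theta})$. Solving for $u$ and $\Delta$, and using $dl=24\,d\Delta/(7u)$, we obtain
\begin{equation}
   \begin{gathered}
   u=\frac{\eps}{7/2-e^{-\theta}},\qquad \eps\Delta=H(\theta)\equiv\theta+\frac{5\theta}{2(1-e^{-\theta})},\\
   \eps^2l=\frac{150}7+\frac{24}7\int_0^\theta\left(\frac72-e^{-\vartheta}\right)dH(\vartheta).
   \end{gathered}
   \label{crossover}
\end{equation}
The function $H$ increases from $5/2$ to infinity, so this branch begins where the first one ends. For large $\theta$ we have $\eps^2l\simeq42\theta$, in agreement with Eq.~(\ref{convergence}). The bare ratio $D_S/D_I$ has disappeared from the result. By Tab.~\ref{tab-exponents}, the violation of percolation hyperscaling is $2\beta/\nu+\gamma/\nu-d=-ue^{-\theta}$. It equals $-2\eps/5$ on the plateau and vanishes asymptotically.

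Both branches are stable at fixed $\Delta$. A perturbation of $\ln f$ proportional to $e^{\alpha l}$ must satisfy
\begin{equation}
   \alpha+\frac{5u}2=\frac{5u}2\int_0^\Delta\frac{f(l-\sigma)}{N(l)}\,e^{-\alpha\sigma}d\sigma.
\end{equation}
The positive weight in the integral has total mass at most one. Comparing moduli excludes every root with ${\rm Re}\,\alpha\geq0$, except $\alpha=0$ on the second branch. That root only changes the normalization of $f$.

The growth of $f$ beyond $l_*$ requires an assumption. It means that a region depleted a time $T$ earlier acts as a wall on lengths below $\ell_D=(DT)^{1/2}$. This strong coupling does not enter Eq.~(\ref{twopoint}), which involves only lags of order $t_l$. It sets the value with which $u_T$ enters the window at $k\approx1/\ell_D$. According to Eq.~(\ref{flow}), $u_T\lesssim1/\sigma$ after a further interval $1\ll\sigma\ll1/\eps$, whatever that value was. The first few shells of the window nevertheless lie outside perturbation theory.

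We assume, as is usual when the $\eps$ expansion is applied to a model with a strong bare repulsion, that these shells lead to weak coupling. They then change only an integration constant in $1/u_T$, and hence the amplitude of Eq.~(\ref{convergence}) but not its exponent. A rigorous result supports the assumption. In $d=6$, the capacity of the range of a critical branching random walk with $n$ vertices grows as $n/\ln n$~\cite{bai}. The effective coupling per unit mass of an impenetrable tree therefore decays as $1/\sigma$. The Gaussian tail of the kernel thickens the wall by a factor of order $(\ln f)^{1/2}$, which is why we allow logarithms in Eq.~(\ref{scaling}). Equations~(\ref{danger}) and (\ref{end}) are obtained at weak coupling and do not need this assumption.

In $d=6$ the outcome is different. For $\eps=0$, Eq.~(\ref{closed}) gives $(1/f)'=A/N$, so $f$ decreases and $f\geq c/(1+l)$. Moreover,
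\begin{equation}
   \frac{d\ln w}{d\ln f}=\frac CA=\frac{a^2+2a+4}{6(2a^2+a+2)}\in\left[\frac1{12},\frac7{30}\right].
   \label{ratio}
\end{equation}
It follows that $\ln(1/w)=O(\ln l)$, so $N=O(\ln l)$ and $f=O(\ln l/l)$. Inserting this bound in $N$ gives $N-1=O(\ln^2l/l)$, while Eq.~(\ref{ratio}) shows that $w$ decays as a power of $l$. Hence $u=[2/(5l)][1+O(l^{-c})]$ for some $c>0$. The window is always too narrow for the ladder to matter, and the flow without it is asymptotically correct. Equations~(\ref{twopoint}) and (\ref{insertions}) give $Y\tau\propto l^{-2/5}$, $Z\propto l^{-3/10}$, and $b\propto l^{-4/5}$, so that
\begin{equation}
   \langle R\rangle\sim\frac{|\ln(\rho_c-\rho)|^{2/5}}{\rho_c-\rho},\qquad r(t)\sim t(\ln t)^{3/10},\qquad P_s(t)\sim\frac{(\ln t)^{1/2}}t.
\end{equation}
The corresponding powers for dynamic percolation are $2/7$, $3/14$, and $5/14$~\cite{janssentauber,stenull}.

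We now derive Eq.~(\ref{main}) without the loop expansion, by examining the stability of the percolation fixed point. We use the standard scaling hypotheses of percolation: arm probabilities factorize over scales, and the epidemic traverses a cluster of size $\ell$ in a time of order $\ell^z$.

By Eq.~(\ref{exact}), a visit of the epidemic influences another one, a time $T$ later, only within a distance of order $\ell_D=(DT)^{1/2}$. During that time the epidemic travels a distance $L_T\sim T^{1/z}$, and $L_T\gg\ell_D$ because $z<2$. Seen from the scale $L_T$, diffusion is thus a local change of the rules at the places where the epidemic approaches its own past. If such a change decays as $(\ell_D/L_T)^y$, its effect at $L=L_T$ is
\begin{equation}
   \left(\frac{\ell_D}{L}\right)^y\propto D^{y/2}L^{-y(1-z/2)}.
   \label{matching}
\end{equation}
This is the factor $w^{y/2}$ of Eq.~(\ref{convergence}).

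It remains to find $y$. Consider a ball of radius $\ell$ that is visited twice, with a lag $T\gg\ell^z$. The two visits belong to clusters that are distinct out to a distance of order $L_T$, since a shorter connection would have carried the infection sooner. Both clusters were reached from outside the ball, so changing the inside of the ball does not cut off either of them. To change the final outbreak on the scale $L_T$, the ball must give access to a third cluster of that size. There are $(L_T/\ell)^d$ balls, and each has this property with probability $(\ell/L_T)^{x_3}$. Therefore,
\begin{equation}
   y=x_3-d,
   \label{y}
\end{equation}
which together with Eq.~(\ref{matching}) gives Eq.~(\ref{main}).

The same count follows from linear response. Delete with a small probability $\kappa$ the sites within a distance $\ell$ of the old cluster. By Russo's formula~\cite{russo}, the probability that the later epidemic makes a given crossing decreases by $\kappa$ times the mean number of its pivotal sites in that layer. Such a site has two clusters out to the distance $\ell$ and three beyond it. The change is thus of order
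\begin{equation}
   \kappa L_T^d\,\ell^{-x_2}\left(\frac{\ell}{L_T}\right)^{x_3}=\kappa\ell^{1/\nu}\left(\frac{\ell}{L_T}\right)^{x_3-d},
\end{equation}
where $\kappa\ell^{1/\nu}$ is the dimensionless strength of the perturbation at the scale $\ell$.

Equation~(\ref{y}) passes two further checks. To first order in $\eps$, the mutual avoidance of clusters is additive over pairs, so $x_3=3x_1+3(x_2-2x_1)$. With $x_1=2-11\eps/21$ and $x_2=4-16\eps/21$, this gives $x_3-d=2\eps/7$. This is the value of $y$ obtained from the flow in Eq.~(\ref{convergence}).

The second check concerns an impenetrable layer in $d=2$. The crossing probability in the domain left by the old cluster is a smooth function of the conformal modulus of that domain~\cite{cardy}. Cover the accessible boundary of the cluster by balls of radius $\ell$ with harmonic measures $h_i$. Near ball $i$, the derivative of the uniformizing map is of order $h_i/\ell$. By Hadamard's variational formula, displacing the boundary by $\ell$ changes the modulus by an amount of order $\sum_i\ell^2(h_i/\ell)^2$. Duplantier~\cite{duplantier} obtained $\langle\sum_ih_i^2\rangle\sim(\ell/L_T)^{11/12}$ for a percolation cluster of size $L_T$. This agrees with $x_3-2=11/12$, so weak and impenetrable layers give the same exponent.

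Two other effects of the layer are smaller in the plane. The fraction of the outbreak mass lying within $\ell$ of a locally distinct cluster is $(\ell/L_T)^{x_2-x_1}$, with $x_2-x_1=55/48>11/12$. The layer can also delay the infection without blocking it. A shortest path that passes near a distinct cluster produces five arms, with exponent two. There are then $O(1)$ such places in a region of size $L_T$, each costing a time of order $\ell^z$. The relative delay is at most of order $(\ell/L_T)^z$, and $z>11/12$.

With $z=1.13077(2)$~\cite{zhou}, the exponents in Eq.~(\ref{scaling}) for the square lattice are
\begin{equation}
   \omega_D=\frac{11}{24}(2-z)\approx0.398,\qquad\frac{\omega_D}z\approx0.352.
\end{equation}
Since $\omega_D>0$, dynamic percolation is stable against diffusion in two dimensions. For small $D_S$ the perturbation is small on every scale. It is of order $D_ST^{1-y/z}$ for $T<1/D_S$ and follows Eq.~(\ref{matching}) afterwards, so its maximum is of order $D_S^{y/z}$. For larger $D_S$ in $d=2$, our argument gives local stability only and does not by itself exclude another fixed point. If the three-cluster term also dominates in $d=3$, the published values $x_3=3.605(8)$~\cite{tan} and $z=1.3756(6)$~\cite{zhou} give $\omega_D=0.189(3)$.

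The planar value is much smaller than the exponent $2-z\approx0.869$ of $w$ itself, and than the usual percolation correction exponent $3/2$~\cite{ziff}. For the size $L=4001$ used in Ref.~\cite{deng}, $L^{-\omega_D}\approx0.04$, which is of the same order as the exponent shifts reported there. We have not fitted those data, but the comparison suggests why simulations have disagreed. A direct test is to plot $U'$ at $\rho_c$ against $L^{-0.398}$, or the local slopes of $P_s(t)$ and $r(t)$ against $t^{-0.352}$. The intercepts should take the percolation values for each pair $(D_S,D_I)$.

\section{Conclusions}\label{sec-conclusions}

We analyzed the generalized diffusive epidemic process with a coupling that depends on the time lag between visits. This coupling resums the logarithms of the diffusivity ratio that make the previously proposed fixed point singular. For every finite ratio $D_S/D_I$, the resulting one-loop flow converges to dynamic percolation in $d=6-\eps$. The proposed mobility class describes a plateau that ends at $\ln L\simeq150/(7\eps^2)$, and it determines the logarithmic corrections in $d=6$.

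Below six dimensions, diffusion leaves a slow correction to scaling. Under the standard scaling hypotheses of percolation, its exponent is $\omega_D=(1-z/2)(x_3-d)$, which is about $0.398$ on the square lattice. These results give an analytic basis for the universality observed in Ref.~\cite{carvalho} and specify the extrapolation needed to compare it with the simulations that found different exponents.

\end{document}
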